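\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Monotonicity for dual fractional parabolic equations]
{A short proof of monotonicity in a half space for dual fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ma showed that positive, possibly unbounded, solutions of
\[
\left\{\begin{array}{ll}
\partial_t^\alpha u+(-\Delta)^s u=f(u) & \mbox{in } \R^n_+\times\R,\\
u=0 & \mbox{in } (\R^n\setminus\R^n_+)\times\R
\end{array}\right.
\]
increase strictly in the direction normal to the boundary. We give a short, self-contained proof of their theorem under slightly weaker hypotheses.

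The proof rests on one inequality, valid at an almost minimum point of $u_\lambda-\theta u$, where $u_\lambda$ is the reflected solution and $0<\theta\le1$. For small $\theta$ it carries positivity from one point to another at the same instant. For $\theta=1$ it then shows that the infimum of $u_\lambda-u$ cannot be both negative and small, and monotonicity follows from the intermediate value theorem. No barrier, weight, limiting equation or regularity estimate is needed.

\medskip
\noindent Mathematics Subject Classification (2020): 35R11; 35B50; 35K58; 26A33.

\noindent Keywords: Marchaud derivative; fractional Laplacian; moving planes; monotonicity; unbounded solutions.
\end{abstract}

\maketitle

\section{Introduction}

Random walks with long waiting times and long jumps lead to diffusion equations that are nonlocal in both time and space; see \cite{MK} for the models and \cite{ACV} for regularity theory. This paper concerns one such problem,
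\begin{equation}\label{model}
\left\{\begin{array}{ll}
Lu:=\partial_t^\alpha u+(-\Delta)^s u=f(u) & \mbox{in } \R^n_+\times\R,\\
u=0 & \mbox{in } (\R^n\setminus\R^n_+)\times\R,
\end{array}\right.
\end{equation}
where $0<\alpha,s<1$ and $\R^n_+=\{x=(x_1,x')\in\R^n\mid x_1>0\}$. The Marchaud derivative and the fractional Laplacian are
\begin{align*}
\partial_t^\alpha u(x,t)&=C_\alpha\int_{-\infty}^t\frac{u(x,t)-u(x,\tau)}{(t-\tau)^{1+\alpha}}\,d\tau,\\
(-\Delta)^su(x,t)&=P.V.\int_{\R^n}\big(u(x,t)-u(y,t)\big)K(x-y)\,dy,
\qquad K(z)=\frac{C_{n,s}}{|z|^{n+2s}},
\end{align*}
with positive constants $C_\alpha$ and $C_{n,s}$. A \emph{positive solution} is a function that is positive in $\R^n_+\times\R$, satisfies \eqref{model} pointwise, and has
\[
u(\cdot,t)\in C^{1,1}_{\rm loc}(\R^n_+)\cap\mathcal L_{2s}\ \mbox{ for each } t,
\qquad
u(x,\cdot)\in C^1(\R)\cap\mathcal L^-_\alpha\ \mbox{ for each } x.
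\]
Here $g\in\mathcal L_{2s}$ means that $g(y)/(1+|y|^{n+2s})$ is integrable on $\R^n$, and $g\in\mathcal L_\alpha^-$ means that $g(\tau)/(1+|\tau|^{1+\alpha})$ is integrable on every interval $(-\infty,t)$.

For bounded stationary solutions, monotonicity in $x_1$ was obtained by Fall and Weth \cite{FW} and by Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ}. Chen and Wu \cite{CW} treated bounded solutions of the equation with the ordinary derivative $\partial_t$, using the direct method of moving planes of Chen, Li and Li \cite{CLL}.

The result for \eqref{model} is due to Chen and Ma \cite[Theorem 1.4]{CM}. They assume that $u$ is uniformly continuous in $x$, that $u\le C(1+|x|^\gamma)$ for some $0<\gamma<2s$, that $f'$ is bounded above, and that
\begin{equation}\label{F}
f\in C^1([0,\infty)),\qquad f(0)\ge0,\qquad f'(0)\le0. \tag{F}
\end{equation}
Their proof uses two weighted maximum principles in unbounded slabs, two maximum principles in bounded cylinders, and two ``averaging effects'' obtained from explicit subsolutions. Narrow region principles and averaging effects are also the basis of the later work of Guo, Hu and Peng \cite{GHP} on tempered operators. The same is true of the work of Chen, Guo and Wu \cite{CGW}, who dispense with $f'(0)\le0$ in the stationary case. Our aim is to replace all these tools by one elementary inequality.

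The modulus of continuity in \cite{CM} is independent of $t$; it is applied there along arbitrary sequences of times. We need this hypothesis only at bounded distance from the boundary. For $R,r>0$ put
\[
\omega_R(r)=\sup\big\{|u(x,t)-u(y,t)| \;\big|\; x_1,y_1\le R,\ |x-y|\le r,\ t\in\R\big\}.
\]
We assume that
\begin{equation}\label{U}
\lim_{r\to0}\omega_R(r)=0\quad\mbox{for every } R>0. \tag{U}
\end{equation}
Throughout the paper, $u$ is a positive solution of \eqref{model}, and \eqref{F} and \eqref{U} hold.

We use the customary notation
\begin{gather*}
T_\lambda=\{x_1=\lambda\},\qquad \Sigma_\lambda=\{x_1<\lambda\},\qquad \Omega_\lambda=\{0<x_1<\lambda\},\\
x^\lambda=(2\lambda-x_1,x'),\qquad u_\lambda(x,t)=u(x^\lambda,t),\qquad w_\lambda=u_\lambda-u,
\end{gather*}
and we write $w^+=\max\{w,0\}$ and
\[
J_\lambda(x,y)=K(x-y)-K(x-y^\lambda),\qquad \kappa=\frac12\int_{\{z_1>1\}}K(z)\,dz.
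\]
The kernel $J_\lambda(x,y)$ is positive for distinct $x,y\in\Sigma_\lambda$, because
\begin{equation}\label{dist}
|x-y^\lambda|^2=|x-y|^2+4(\lambda-x_1)(\lambda-y_1).
\end{equation}

The inequality on which the proof rests is the following.

\begin{theorem}[Estimate at an almost minimum]\label{MP}
Let $\lambda>0$, $0<\theta\le1$ and $w=u_\lambda-\theta u$. Suppose that $-m:=\inf_{\Sigma_\lambda\times\R}w<0$. Then there is a point $(x,t)\in\Omega_\lambda\times\R$ at which $w(x,t)\le-m/2$ and
\begin{equation}\label{key}
\begin{split}
\theta f(u(x,t))-f(u_\lambda(x,t))\ \ge\ &\frac{\kappa m}{(\lambda-x_1)^{2s}}
+\int_{\Sigma_\lambda}w^+(y,t)J_\lambda(x,y)\,dy\\
&+(1-\theta)\int_{\Sigma_\lambda}u(y,t)K(x-y^\lambda)\,dy.
\end{split}
\end{equation}
\end{theorem}

The three terms on the right are nonnegative. The last one appears because $w$ is not antisymmetric when $\theta<1$: the sum $w(y,t)+w(y^\lambda,t)$ is then a positive multiple of $u(y,t)+u(y^\lambda,t)$. For small $\theta$, this term by itself gives the next result.

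\begin{theorem}[Propagation of positivity at a fixed time]\label{PP}
For all $R,\varepsilon>0$ there is $\theta\in(0,\frac12]$ such that
\begin{equation}\label{pp}
u(x^\lambda,t)\ge\theta\big(u(x,t)-\varepsilon\big)
\quad\mbox{whenever } 0<\lambda\le R \mbox{ and } (x,t)\in\Sigma_\lambda\times\R.
\end{equation}
\end{theorem}

The averaging effects of \cite{CM} take as input a lower bound on a space-time cylinder, and producing one of fixed size calls for uniform control of $u$ in $t$. Theorem \ref{PP} needs the value of $u$ at one point only, so no such control is required. Combining it with the first two terms of \eqref{key} for $\theta=1$, we obtain the main result.

\begin{theorem}[Monotonicity in a half space]\label{Main}
Let $u$ be a positive solution of \eqref{model}, and assume \eqref{F} and \eqref{U}. Then, for every $t\in\R$, the function $u(\cdot,t)$ is strictly increasing in $x_1$ in $\R^n_+$.
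\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.4]{CM}. The bound $u\le C(1+|x|^\gamma)$ and the upper bound on $f'$ are not needed. The proof also applies unchanged with $\partial_t$ in place of $\partial_t^\alpha$. It uses only that the time operator is linear, is nonpositive at a minimum, and is uniformly bounded on the translates of a cut-off function.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Splitting the kernel across $T_\lambda$ is standard in nonlocal moving planes \cite{CLL,JW}. Subtracting a small cut-off function to create a minimum is done in \cite{WC,CM}. Lower bounds read off from the nonlocal integral at a touching point are also well known; see \cite[Proposition 3.3.4]{BV}. From \cite{CM} we keep the plan of using $f'(0)\le0$ to bound $u$ from below at an almost minimum, and then carrying this bound to points whose reflections lie where $u$ is small. Equal-time Harnack inequalities for nonlocal equations with the derivative $\partial_t$ are proved in \cite{LW}; Theorem \ref{PP} is a much cruder statement of that kind. What we have not found elsewhere is the use of $u_\lambda-\theta u$, which lets one computation do all the work. None of the cited results is used in the proofs.
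\end{remark}

Theorems \ref{MP}, \ref{PP} and \ref{Main} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}, respectively. The Appendix records a routine bound for cut-off functions.

\section{The estimate at an almost minimum}\label{s2}

We first note two consequences of \eqref{U}. Since $u$ is continuous in $t$ for each $x$, it is jointly continuous. Since $u=0$ for $x_1\le0$, we have $u\le1+R/r$ on $\{x_1\le R\}\times\R$ as soon as $\omega_R(r)\le1$. Hence the constants
\[
M_R=\sup_{\{x_1\le R\}\times\R}u,\qquad A_R=1+\max_{[0,M_R]}|f'|
\]
are finite.

Next, let $v\in\mathcal L_{2s}$ be $C^{1,1}$ near a point $x\in\Sigma_\lambda$. In the integral defining $(-\Delta)^sv(x)$, substitute $y^\lambda$ for $y$ in the part outside $\Sigma_\lambda$. Then add and subtract the absolutely convergent integral $\int_{\Sigma_\lambda}(v(y)-v(x))K(x-y^\lambda)\,dy$. This gives
\begin{equation}\label{split}
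\begin{split}
-(-\Delta)^sv(x)=\ &P.V.\int_{\Sigma_\lambda}\big(v(y)-v(x)\big)J_\lambda(x,y)\,dy\\
&+\int_{\Sigma_\lambda}\big(v(y)+v(y^\lambda)-2v(x)\big)K(x-y^\lambda)\,dy.
\end{split}
\end{equation}
Also, by scaling,
\begin{equation}\label{mass}
\int_{\Sigma_\lambda}K(x-y^\lambda)\,dy=\frac{2\kappa}{(\lambda-x_1)^{2s}}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{MP}]
We have $m\le M_\lambda<\infty$, and $w\ge0$ both on $T_\lambda$ and where $x_1\le0$. Fix $\eta\in C_0^\infty(\R^{n+1})$ with $0\le\eta\le1$ and $\eta(0)=1$. By Lemma \ref{cut}, $|L\eta|\le N$ for some constant $N$. Choose $\delta>0$ with
\[
\delta\le m/2,\qquad N\delta\le\kappa m\lambda^{-2s}.
\]
Pick $(x^0,t_0)\in\Sigma_\lambda\times\R$ with $w(x^0,t_0)<-m+\delta$, and set
\[
v(y,\tau)=w(y,\tau)-\delta\,\eta(y-x^0,\tau-t_0).
\]
Then $v(x^0,t_0)<-m$, while $v\ge-m$ on $\overline{\Sigma_\lambda}\times\R$ outside a compact set. So $v$ attains its minimum over $\overline{\Sigma_\lambda}\times\R$ at some point $(x,t)$, and
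\[
v(x,t)<-m,\qquad w(x,t)<-m+\delta\le-m/2.
\]
In particular $x\in\Omega_\lambda$, so the equation holds at both $(x,t)$ and $(x^\lambda,t)$. The operator $L$ commutes with reflections and translations, and $\partial_t^\alpha v(x,t)\le0$ by minimality. Therefore
\begin{equation}\label{eqn}
\theta f(u(x,t))-f(u_\lambda(x,t))=-Lw(x,t)\ge-(-\Delta)^sv(x,t)-N\delta.
\end{equation}

We now estimate the two integrands of \eqref{split}, omitting the fixed time $t$. Let $y\in\Sigma_\lambda$. The difference $v(y)-v(x)$ is nonnegative, and it is also at least $w(y)-\delta+m\ge w(y)$. Thus
\[
v(y)-v(x)\ge w^+(y).
\]
Since $w(y)+w(y^\lambda)=(1-\theta)\big(u(y)+u(y^\lambda)\big)$, we also have
\[
v(y)+v(y^\lambda)-2v(x)\ge(1-\theta)u(y)-2\delta+2m\ge(1-\theta)u(y)+m.
\]
Insert these two bounds into \eqref{split}, and use \eqref{mass} and \eqref{eqn}. As $N\delta\le\kappa m(\lambda-x_1)^{-2s}$, the result is \eqref{key}.
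\end{proof}

\section{Propagation of positivity}\label{s3}

The idea is that, when $\theta$ is small, the left side of \eqref{key} is at most of order $\theta$, whereas the last term on the right stays bounded away from zero.

\begin{proof}[\bf Proof of Theorem \ref{PP}]
Write $M=M_R$ and $A=A_R$. Choose $r\in(0,1]$ with $\omega_R(r)\le\varepsilon/4$, and then $\theta\in(0,\frac12]$ with
\begin{equation}\label{theta}
2AM\theta<c:=\frac{\varepsilon}{16}\,\frac{C_{n,s}|B_r|}{(2R+1)^{n+2s}}.
\end{equation}
Suppose that \eqref{pp} fails for some $\lambda\in(0,R]$. Then Theorem \ref{MP} applies with $m>\theta\varepsilon$. Let $(x,t)$ be the point it provides, and put $a=u(x,t)$ and $b=u_\lambda(x,t)$. From $0\le b\le\theta a-\theta\varepsilon/2$ we get
\[
\varepsilon/2\le a\le M,\qquad 0\le b\le\theta M.
\]
Since $f(0)\ge0$, the left side of \eqref{key} satisfies
\[
\theta f(a)-f(b)\le\theta\big(f(0)+Aa\big)-\big(f(0)-Ab\big)\le2AM\theta.
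\]
The half ball $B_r(x)\cap\{y_1<x_1\}$ lies in $\Sigma_\lambda$. On it we have $u(y,t)\ge\varepsilon/4$ and $|x-y^\lambda|=|x^\lambda-y|\le2R+1$. As $1-\theta\ge\frac12$, the last term of \eqref{key} is at least $c$. This contradicts \eqref{theta}.
\end{proof}

\section{Monotonicity in a half space}\label{s4}

We measure the failure of $w_\lambda\ge0$ by
\[
m(\lambda)=\max\Big\{0,\,-\inf_{\Sigma_\lambda\times\R}w_\lambda\Big\},\qquad\lambda\ge0.
\]
Step 1 shows that this function is continuous and starts at zero. Step 2 shows that it omits all small positive values, so it vanishes identically. Step 3 gives strictness. The start of the moving plane procedure needs no separate argument.

\begin{proof}[\bf Proof of Theorem \ref{Main}]
Fix $R>0$ and write $A=A_R$.

\medskip
\noindent\textbf{Step 1.} \emph{The function $m$ is continuous on $[0,R]$, and $m(0)=0$.}

Since $w_\lambda\ge0$ where $x_1\le0$, for $0\le\lambda\le R$ we have
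\[
m(\lambda)=\sup_{0\le x_1\le R,\ t\in\R}\Big[u(x,t)-u\big((\max\{x_1,2\lambda-x_1\},x'),t\big)\Big].
\]
Indeed, the bracket equals $-w_\lambda(x,t)$ if $x_1<\lambda$, and it equals $0$ otherwise. Hence $m(0)=0$, and $|m(\lambda)-m(\mu)|\le\omega_{2R}(2|\lambda-\mu|)$ for distinct $\lambda,\mu\in[0,R]$.

\medskip
\noindent\textbf{Step 2.} \emph{There is $m_0>0$ such that, for every $\lambda\in(0,R]$, either $m(\lambda)=0$ or $m(\lambda)\ge m_0$.}

We first choose some constants, none of which depends on $\lambda$. As $f'(0)\le0$, there is $\varepsilon>0$ with
\[
f'<\kappa R^{-2s}\quad\mbox{on } [0,2\varepsilon].
\]
Let $\theta_0$ be the number given by Theorem \ref{PP} for $2R+1$ and $\varepsilon$. Choose $r\in(0,\frac12]$ with $\omega_{2R+2}(r)\le\theta_0\varepsilon/2$, and put $d_0=(\kappa/A)^{1/(2s)}$.

Now let $0<\lambda\le R$ and $m=m(\lambda)>0$. Apply Theorem \ref{MP} with $\theta=1$. At the resulting point $(x,t)$ put $a=u(x,t)$, $b=u_\lambda(x,t)$ and $d=\lambda-x_1$. Then $0<a-b\le m$, and $f(a)-f(b)=f'(\xi)(a-b)$ for some $\xi\in(b,a)\subset[0,M_R]$. The right side of \eqref{key} is positive, so $f'(\xi)>0$ and
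\begin{equation}\label{gap}
Am\ \ge\ f'(\xi)\,m\ \ge\ \frac{\kappa m}{d^{2s}}+\int_{\Sigma_\lambda}w_\lambda^+(y,t)J_\lambda(x,y)\,dy.
\end{equation}
Dropping the integral gives $A\ge f'(\xi)\ge\kappa d^{-2s}\ge\kappa R^{-2s}$. Consequently
\[
d\ge d_0\qquad\mbox{and}\qquad u(x,t)>\xi>2\varepsilon.
\]

It remains to bound the integral in \eqref{gap} from below. The point $z=(2\lambda+1,x')$ is the reflection of $x$ in $T_\mu$, where $\mu=(x_1+2\lambda+1)/2\in(x_1,2R+1]$. So Theorem \ref{PP} gives $u(z,t)\ge\theta_0\varepsilon$. Let $y$ lie in the ball of radius $r$ about $z^\lambda=(-1,x')$. Then $y_1<-\frac12$ and $y^\lambda\in B_r(z)$, so
\[
w_\lambda(y,t)=u(y^\lambda,t)\ge\theta_0\varepsilon/2.
\]
Moreover $|x-y|\le R+2$, and $|x-y^\lambda|^2\ge|x-y|^2+2d_0$ by \eqref{dist}. With $p=(n+2s)/2$, the function $\rho\mapsto\rho^{-p}-(\rho+2d_0)^{-p}$ is decreasing for $\rho>0$. Hence
\[
J_\lambda(x,y)\ge j_0:=C_{n,s}\Big[(R+2)^{-2p}-\big((R+2)^2+2d_0\big)^{-p}\Big]>0.
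\]
Restricting the integral in \eqref{gap} to this ball, we obtain
\[
m\ge m_0:=\frac{\theta_0\,\varepsilon\,j_0\,|B_r|}{2A}>0.
\]

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

By Steps 1 and 2 and the intermediate value theorem, $m\equiv0$ on $[0,R]$. Since $R$ is arbitrary, $w_\lambda\ge0$ in $\Sigma_\lambda\times\R$ for every $\lambda>0$.

Suppose that $w_\lambda(x,t)=0$ at some $(x,t)\in\Omega_\lambda\times\R$. Then $Lw_\lambda(x,t)=0$ by the equation, and $\partial_t^\alpha w_\lambda(x,t)\le0$. As $w_\lambda$ is antisymmetric, \eqref{split} yields
\[
0\ge-(-\Delta)^sw_\lambda(x,t)=\int_{\Sigma_\lambda}w_\lambda(y,t)J_\lambda(x,y)\,dy.
\]
This is impossible, because $w_\lambda=u_\lambda>0$ where $y_1<0$. Thus $w_\lambda>0$ in $\Omega_\lambda\times\R$. Given $0<x_1<\hat x_1$, the choice $\lambda=(x_1+\hat x_1)/2$ now shows that $u((x_1,x'),t)<u((\hat x_1,x'),t)$.
\end{proof}

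\section{Appendix}

\begin{lemma}\label{cut}
If $\eta\in C_0^\infty(\R^{n+1})$ and $0\le\eta\le1$, then $L\eta$ is bounded on $\R^{n+1}$.
\end{lemma}

\begin{proof}
Using first differences in $t$ and symmetric second differences in $x$, we find
\begin{align*}
|\partial_t^\alpha\eta|&\le C_\alpha\int_0^\infty\min\{\|\partial_t\eta\|_\infty h,\,1\}\,\frac{dh}{h^{1+\alpha}},\\
|(-\Delta)^s\eta|&\le\frac12\int_{\R^n}\min\{\|D_x^2\eta\|_\infty|z|^2,\,2\}\,K(z)\,dz.
\end{align*}
Both integrals are finite, since $0<\alpha,s<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} M. Allen, L. Caffarelli and A. Vasseur, A parabolic problem with a fractional time derivative, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 603--630.

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an and A. Quaas, Monotonicity of solutions for some nonlocal elliptic problems in half-spaces, \emph{Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1606.01061.

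\bibitem{BV} C. Bucur and E. Valdinoci, \emph{Nonlocal diffusion and applications}, arXiv:1504.08292.

\bibitem{CGW} W. Chen, Y. Guo and L. Wu, Monotonicity for the fractional semi-linear problem in a half space, arXiv:2603.14627.

\bibitem{CLL} W. Chen, C. Li and Y. Li, A direct method of moving planes for the fractional Laplacian, \emph{Adv. Math.} 308 (2017), 404--437.

\bibitem{CM} W. Chen and L. Ma, Qualitative properties of solutions for dual fractional nonlinear parabolic equations, \emph{J. Funct. Anal.} 285 (2023); arXiv:2303.10304.

\bibitem{CW} W. Chen and L. Wu, Liouville theorems for fractional parabolic equations, \emph{Adv. Nonlinear Stud.} 21 (2021), 939--958.

\bibitem{FW} M. M. Fall and T. Weth, Monotonicity and nonexistence results for some fractional elliptic problems in the half space, \emph{Commun. Contemp. Math.} 18 (2016); arXiv:1309.7230.

\bibitem{GHP} Y. Guo, Y. Hu and S. Peng, Direct methods for a dual tempered fractional parabolic problem, \emph{Publ. Mat.} 70 (2026), 549--585.

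\bibitem{JW} S. Jarohs and T. Weth, Asymptotic symmetry for a class of nonlinear fractional reaction-diffusion equations, \emph{Discrete Contin. Dyn. Syst.} 34 (2014); arXiv:1301.1811.

\bibitem{LW} N. Liao and M. Weidner, Time-insensitive nonlocal parabolic Harnack estimates, arXiv:2409.20097.

\bibitem{MK} R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, \emph{Phys. Rep.} 339 (2000), 1--77.

\bibitem{WC} L. Wu and W. Chen, The sliding methods for the fractional $p$-Laplacian, \emph{Adv. Math.} 361 (2020), 106933.

\end{thebibliography}

\end{document}
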